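\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Torus}{\mathbb T}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Amid}{A_{\mathrm{mid}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The spine of an almost-sharp front]{A Short Proof of the Evolution of the Spine for Singular SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We study almost-sharp fronts of thickness $\delta$ for the active scalar equation with velocity $u=\nabla^\perp\Lambda^{-1+\alpha}\theta$, $\alpha\in(0,1)$. Khor and Rodrigo proved that the spine of such a front satisfies the sharp front equation in the weak sense, up to an error $O(\delta^{2-\alpha})$. We give a short and elementary proof of their theorem, by writing the whole error as the integral of one H\"older continuous function against the difference between the solution and a patch. The same formula improves the error for a general compatible curve from $O(\delta^{1-\alpha})$ to $O(\delta)$, which is optimal.

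\section{Introduction}

This paper concerns the motion of thin transition layers in solutions of the singular Surface Quasi-Geostrophic (SQG) equation
\begin{equation}\label{eqn-sqg}
\left\{\begin{aligned}
&\del_t\theta+u\cdot\nabla\theta=0,\\
&u=\nabla^\perp K*\theta,\qquad K(x)=|x|^{-1-\alpha},
\end{aligned}\right.
\end{equation}
where $x\in\R^2$ and $\alpha\in(0,1)$. Convolution with $K$ is a constant multiple of $\Lambda^{-1+\alpha}$, with $\Lambda=(-\Delta)^{1/2}$, and SQG itself is the endpoint $\alpha=0$.

A sharp front is a solution that equals the indicator function of a moving domain. Its boundary obeys a contour dynamics equation, which was studied for SQG by Rodrigo \cite{R} and Gancedo \cite{G}, and for \eqref{eqn-sqg} by Chae et al.\ \cite{CCCGW} and Khor and Rodrigo \cite{KRanalytic}. In an almost-sharp front, the jump is replaced by a regular transition across a strip of thickness $O(\delta)$. Such solutions were introduced for SQG by C\'ordoba, Fefferman and Rodrigo \cite{CFR} and constructed by Fefferman and Rodrigo \cite{FR}; see also Atkins \cite{A} for the less singular equations between Euler and SQG.

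The strip can be described by many different curves, called compatible curves, and one may ask how well they follow the contour dynamics. Fefferman, Luli and Rodrigo \cite{FLR} found a distinguished curve for SQG, the spine, which does so to higher order. For \eqref{eqn-sqg}, Khor and Rodrigo obtained a weak error of $O(\delta^{1-\alpha})$ for compatible curves \cite[Theorem 6.2]{KR} and $O(\delta^{2-\alpha})$ for the spine \cite[Theorem 7.3]{KR}. Their proof for the spine splits the nonlinear term according to whether zero, one or two of its integration variables lie in the strip, and integrates by parts onto the edges of the strip. It also uses an approximation of $\nabla^\perp\theta$ by a measure on the spine, and an asymptotic expansion for a family of singular integrals.

We prove the spine theorem (Theorem \ref{thm-spine}) without these steps. Let $\chi$ be the indicator function of the region enclosed by a curve. The nonlinear term in the weak form of \eqref{eqn-sqg} is a quadratic form $B(\theta,\theta)$, and the nonlinear term in the contour dynamics is the same form evaluated at $\chi$. Since
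\[
B(\chi,\chi)-B(\theta,\theta)=B(\chi-\theta,\chi+\theta),
\]
the error is the integral of $\chi-\theta$ against a single function $F$. This function is bounded in $C^{1-\alpha}$ as soon as $\theta$ is bounded. The area of the strip then gives a factor $\delta$ for every compatible curve (Theorem \ref{thm-compatible}). For the spine, $\chi-\theta$ has mean zero on each normal segment, and the H\"older continuity of $F$ gives a further factor $\delta^{1-\alpha}$.

The individual ingredients are known. The symmetrised nonlinearity goes back to Delort \cite{D} and Schochet \cite{S} for the Euler equation; commutator versions appear in \cite{Res} for SQG and in \cite{CCCGW} for \eqref{eqn-sqg}. The spine and its cancellation property come from \cite{FLR}. Both the symmetrisation and the pairing of this cancellation with an oscillation bound of size $\delta^{1-\alpha}$ are used in \cite{KR}. Our H\"older estimate is the classical argument of potential theory (compare \cite[Chapter 8]{MB}). The simplification comes from subtracting the patch first and estimating afterwards. No result from these works is assumed below.

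Section \ref{sec-notation} fixes notation. In Section \ref{sec-sharp} we put the two equations in a common weak form, and in Section \ref{sec-asf} we recall almost-sharp fronts. Compatible curves are treated in Section \ref{sec-compatible}, and the spine in Section \ref{sec-spine}.

\section{Notation}\label{sec-notation}

We write $\Torus=\R/\mathbb Z$, $(a,b)^\perp=(-b,a)$ and $\nabla^\perp=(-\del_{x^2},\del_{x^1})$. As in \cite{KR}, a function on $\Torus$ is evaluated at $s_*$ if it carries the subscript $*$, and at $s$ otherwise. We work on a time interval $[0,t_0]$, and often suppress $t$.

Throughout, $\Gamma\in C_c^\infty(\R^2\times(0,t_0))$ is a test function, and $\|\Gamma\|_{C^2}$ is its norm in space and time. For a function $F$ on $\R^2$,
\[
\|F\|_{C^{1-\alpha}}=\sup_x|F(x)|+\sup_{x\ne x'}\frac{|F(x)-F(x')|}{|x-x'|^{1-\alpha}}.
\]
Constants implied by $\lesssim$ never depend on $\delta$ or $\Gamma$. In Section \ref{sec-sharp} they depend only on $\alpha$.

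\section{The weak form of the sharp front equation}\label{sec-sharp}

\begin{defn}[Moving curve]\label{defn-curve}
A moving curve is a $C^1$ map $\gamma:\Torus\times[0,t_0]\to\R^2$ such that each $\gamma(\cdot,t)$ is an injective, counter-clockwise parameterisation of a closed $C^2$ curve, with $\del_s\gamma\neq0$. We write $\chi_\gamma(\cdot,t)$ for the indicator function of the enclosed region.
\end{defn}

The vector $\del_s\gamma^\perp$ is an inward normal. The sharp front equation is $(\del_t\gamma+\mathcal I(\gamma))\cdot\del_s\gamma^\perp=0$, where
\begin{equation}\label{eqn-I}
\mathcal I(\gamma)\cdot\del_s\gamma^\perp
:=\int_\Torus K(\gamma-\gamma_*)\,(\del_s\gamma_*-\del_s\gamma)\cdot\del_s\gamma^\perp\dd s_*.
\end{equation}
At each time the curve is embedded and its unit tangent is Lipschitz. Hence $|\gamma-\gamma_*|\ge c|s-s_*|$ and $|\del_s\gamma_*\cdot\del_s\gamma^\perp|\le C|s-s_*|$, and the integrand in \eqref{eqn-I} is $O(|s-s_*|^{-\alpha})$. We use this only to justify convergence, so the size of $c$ and $C$ plays no role.

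\begin{defn}[Weak error]\label{defn-error}
The error of a moving curve $\gamma$, tested against $\Gamma$, is
\[
\mathcal R(\gamma,\Gamma)=\int_0^{t_0}\!\!\int_\Torus\Gamma(\gamma,t)\,\big(\del_t\gamma+\mathcal I(\gamma)\big)\cdot\del_s\gamma^\perp\dd s\dd t.
\]
A family of moving curves indexed by $\delta$ satisfies the sharp front equation in the weak sense up to $O(\delta^\beta)$ if $|\mathcal R(\gamma,\Gamma)|\lesssim\delta^\beta\|\Gamma\|_{C^2}$ for all $\Gamma$.
\end{defn}

This is the quantity estimated in \cite[Sections 6 and 7]{KR}. To study it, fix $t$ and define
\begin{gather*}
H(x,y)=\tfrac12\nabla^\perp K(x-y)\cdot\big(\nabla\Gamma(x)-\nabla\Gamma(y)\big),\\
\mathcal Hg(x)=\int_{\R^2}H(x,y)g(y)\dd y.
\end{gather*}
The following is the only singular integral estimate that we need.

\begin{lem}\label{lem-holder}
For every $g\in L^\infty(\R^2)$,
\[
\|\mathcal Hg\|_{C^{1-\alpha}}\lesssim\|\Gamma\|_{C^2}\|g\|_{L^\infty}.
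\]
\end{lem}

\begin{proof}
Normalise so that $\|\Gamma\|_{C^2}=\|g\|_{L^\infty}=1$. Since $|\nabla^jK(x)|\lesssim|x|^{-1-j-\alpha}$ for $j=1,2$, and $|\nabla\Gamma(x)-\nabla\Gamma(y)|\lesssim\min(|x-y|,1)$, we have
\begin{equation}\label{eqn-kernel}
|H(x,y)|\lesssim\frac{\min(|x-y|,1)}{|x-y|^{2+\alpha}},\qquad
|\nabla_xH(x,y)|\lesssim\frac1{|x-y|^{2+\alpha}}.
\end{equation}
The first bound is integrable in $y$, so $|\mathcal Hg|\lesssim1$.

Now let $r=|x-x'|>0$. Where $|y-x|\le2r$, we also have $|y-x'|\le3r$, and we apply the first bound to $H(x,y)$ and $H(x',y)$ separately. Where $|y-x|>2r$, the segment $[x,x']$ is at distance at least $|x-y|/2$ from $y$, and we apply the Mean Value Theorem with the second bound. In polar coordinates this gives
\[
|\mathcal Hg(x)-\mathcal Hg(x')|
\lesssim\int_0^{3r}\frac{\dd\rho}{\rho^{\alpha}}+r\int_{2r}^\infty\frac{\dd\rho}{\rho^{1+\alpha}}
\lesssim r^{1-\alpha}.\qedhere
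\]
\end{proof}

For bounded, compactly supported functions $g_1,g_2$, set
\[
B(g_1,g_2)=\int_{\R^2}g_1\,\mathcal Hg_2\dd x=\iint_{\R^2\times\R^2}H(x,y)g_1(x)g_2(y)\dd x\dd y.
\]
The double integral converges absolutely by \eqref{eqn-kernel}. As $\nabla^\perp K$ is odd, we have $H(x,y)=H(y,x)$, so $B$ is symmetric. This form represents the nonlinear term of both equations.

\begin{lem}\label{lem-form}
Let $\theta\in C_c^1(\R^2)$, $u=K*\nabla^\perp\theta$, and let $\gamma$ be a moving curve. At each time,
\begin{align}
B(\theta,\theta)&=\int_{\R^2}\theta\,u\cdot\nabla\Gamma\dd x,\label{eqn-B-smooth}\\
B(\chi_\gamma,\chi_\gamma)&=\int_\Torus\Gamma(\gamma)\,\mathcal I(\gamma)\cdot\del_s\gamma^\perp\dd s.\label{eqn-B-patch}
\end{align}
\end{lem}

\begin{proof}
Let $K_\eps(x)=(|x|^2+\eps^2)^{-(1+\alpha)/2}$, so that $0<K_\eps\le K$ and $|\nabla K_\eps|\le|\nabla K|$. For a bounded, compactly supported $g$, the field $u_\eps=\nabla^\perp K_\eps*g$ is smooth and divergence free. Exchanging $x$ and $y$ and averaging, we find
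\[
\int_{\R^2}g\,u_\eps\cdot\nabla\Gamma\dd x
=\frac12\iint\nabla^\perp K_\eps(x-y)\cdot\big(\nabla\Gamma(x)-\nabla\Gamma(y)\big)g(x)g(y)\dd x\dd y.
\]
The right-hand side tends to $B(g,g)$ as $\eps\to0$, by dominated convergence. It remains to identify the limit of the left-hand side.

If $g=\theta$, then $u_\eps=K_\eps*\nabla^\perp\theta\to u$ locally uniformly, because $K_\eps\to K$ in $L^1_{\mathrm{loc}}$. This proves \eqref{eqn-B-smooth}.

If $g=\chi_\gamma$, the Divergence Theorem gives $u_\eps(x)=-\int_\Torus K_\eps(x-\gamma_*)\del_s\gamma_*\dd s_*$. Applying it again, to $u_\eps\cdot\nabla\Gamma=\nabla\cdot(\Gamma u_\eps)$, we obtain
\begin{align*}
\int_{\R^2}\chi_\gamma\,u_\eps\cdot\nabla\Gamma\dd x
&=-\int_\Torus\Gamma(\gamma)\,u_\eps(\gamma)\cdot\del_s\gamma^\perp\dd s\\
&=\int_\Torus\int_\Torus\Gamma(\gamma)K_\eps(\gamma-\gamma_*)\,\del_s\gamma_*\cdot\del_s\gamma^\perp\dd s_*\dd s.
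\end{align*}
The integrand is $O(|s-s_*|^{-\alpha})$ uniformly in $\eps$, and $\del_s\gamma\cdot\del_s\gamma^\perp=0$. Dominated convergence now gives \eqref{eqn-B-patch}.
\end{proof}

\section{Almost-sharp fronts}\label{sec-asf}

The setting of this section is that of \cite[Section 4]{KR}.

\begin{defn}[Almost-sharp front, compatible curve]\label{defn-asf}
An almost-sharp front is a family $\theta=\theta_\delta$, indexed by small $\delta>0$, with the following properties.
\begin{enumerate}
\item Each $\theta$ is $C^2$ in $x$, with $\|\nabla\theta\|_{L^\infty}\lesssim1/\delta$.
\item There is a moving curve $z$ such that $\theta=\chi_z$ outside the strip
\[
\Amid(t)=\{x:\operatorname{dist}(x,z(\Torus,t))\le\delta\}.
\]
\item Each $\theta$ solves \eqref{eqn-sqg}, in the sense that for all $\Gamma$,
\begin{equation}\label{eqn-weak}
\int_0^{t_0}\!\!\int_{\R^2}\theta\,(\del_t\Gamma+u\cdot\nabla\Gamma)\dd x\dd t=0.
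\end{equation}
\end{enumerate}
Any $z$ as in (2) is called a compatible curve.
\end{defn}

In \cite{KR} the strip has half-width $C^z\delta$, with $C^z$ bounded independently of $\delta$. We have renamed this half-width $\delta$, which affects only the constants. We use the gradient bound just once, to note that together with (2) it implies
\begin{equation}\label{eqn-bounded}
\|\theta\|_{L^\infty}\lesssim1.
\end{equation}

\subsection{Tubular neighbourhood coordinates}

Parameterise $z$ with uniform speed $|\del_sz|=L(t)$, its length. Let $N=\del_sz^\perp/L$ be the inward unit normal and $\kappa$ the curvature, so that $\del_sN=-\kappa\,\del_sz$. As in \cite{KR}, constants may depend on the geometry of $z$, and $\delta$ is small enough that
\[
x(s,\xi)=z(s)+\delta\xi N(s),\qquad s\in\Torus,\ \xi\in[-1,1],
\]
are coordinates on $\Amid$. The area element is
\begin{equation}\label{eqn-area}
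\mathrm dx=\delta L(1-\delta\kappa\xi)\dd s\dd\xi,
\end{equation}
so $\Amid$ has area $2\delta L$. The profile $\Omega(s,\xi)=\theta(x(s,\xi))$ satisfies $\Omega(s,-1)=0$ and $\Omega(s,1)=1$.

From now on, implied constants depend only on $\alpha$, $t_0$, the constant in \eqref{eqn-bounded}, and upper bounds for $L$ and $|\kappa|$.

\section{Evolution of compatible curves}\label{sec-compatible}

We begin with an exact formula for the error, which holds for any curve.

\begin{prop}[Error formula]\label{prop-error}
Let $\theta$ be an almost-sharp front and $\gamma$ a moving curve. Then
\begin{equation}\label{eqn-error}
\mathcal R(\gamma,\Gamma)=\int_0^{t_0}\!\!\int_{\R^2}(\chi_\gamma-\theta)F\dd x\dd t,
\qquad F:=\del_t\Gamma+\mathcal H(\chi_\gamma+\theta),
\end{equation}
and $\|F(\cdot,t)\|_{C^{1-\alpha}}\lesssim\|\Gamma\|_{C^2}$ for every $t$.
\end{prop}

\begin{proof}
The space-time region swept out by the interior of $\gamma$ has lateral boundary $(s,t)\mapsto(\gamma,t)$, with outward vector area element $(-\del_s\gamma^\perp,\del_t\gamma\cdot\del_s\gamma^\perp)\dd s\dd t$. The Divergence Theorem therefore gives
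\[
\int_0^{t_0}\!\!\int_{\R^2}\chi_\gamma\,\del_t\Gamma\dd x\dd t
=\int_0^{t_0}\!\!\int_\Torus\Gamma(\gamma,t)\,\del_t\gamma\cdot\del_s\gamma^\perp\dd s\dd t.
\]
Combining this with \eqref{eqn-B-patch}, and \eqref{eqn-weak} with \eqref{eqn-B-smooth}, we have
\begin{align*}
\mathcal R(\gamma,\Gamma)&=\int_0^{t_0}\Big(\int_{\R^2}\chi_\gamma\,\del_t\Gamma\dd x+B(\chi_\gamma,\chi_\gamma)\Big)\dd t,\\
0&=\int_0^{t_0}\Big(\int_{\R^2}\theta\,\del_t\Gamma\dd x+B(\theta,\theta)\Big)\dd t.
\end{align*}
Subtract the second line from the first. Since $B$ is symmetric, the difference of the quadratic terms is $B(\chi_\gamma-\theta,\chi_\gamma+\theta)$, which proves \eqref{eqn-error}. The bound on $F$ follows from Lemma \ref{lem-holder} and \eqref{eqn-bounded}, as $\del_t\Gamma$ is bounded and Lipschitz in $x$.
\end{proof}

\begin{thm}\label{thm-compatible}
Every compatible curve $z$ of an almost-sharp front satisfies the sharp front equation in the weak sense up to $O(\delta)$.
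\end{thm}

\begin{proof}
Take $\gamma=z$ in \eqref{eqn-error}. The function $\chi_z-\theta$ is bounded and vanishes outside a set of area $2\delta L$, while $|F|\lesssim\|\Gamma\|_{C^2}$.
\end{proof}

\begin{rem}
The order $\delta$ cannot be improved. Let $\psi$ be smooth, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$. Then $\theta=\psi((1-|x|)/\delta)$ is radial, hence a steady solution. The circle $z$ of radius $R(t)=1+\frac\delta2\sin t$ about the origin is compatible with it. By reflection symmetry $\mathcal I(z)\cdot\del_sz^\perp=0$, whereas $\del_tz\cdot\del_sz^\perp=-2\pi RR'$. If $\Gamma=\eta(t)$ for $|x|\le2$, it follows that
\[
\mathcal R(z,\Gamma)=-\pi\delta\int_0^{t_0}\eta(t)\cos t\dd t+O(\delta^2).
\]
\end{rem}

\section{The spine of an almost-sharp front}\label{sec-spine}

We take the definition of the spine from \cite[Definition 7.1]{KR}, omitting the requirement that it be compatible, which we do not need.

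\begin{defn}[Spine]\label{defn-spine}
Let $z$ be a compatible curve for an almost-sharp front. A moving curve of the form $S=z+\delta fN$, where $f=f(s,t)\in[-1,1]$, is a spine if for all $s$ and $t$,
\begin{equation}\label{eqn-spine}
\int_{-1}^1(\xi-f)\,\del_\xi\Omega\dd\xi=0.
\end{equation}
\end{defn}

The spine is the graph $\xi=f(s)$ in the strip, and the region it encloses lies on the side $\xi>f(s)$. Thus, up to a null set, $\chi_S-\theta$ vanishes outside $\Amid$, and in $\Amid$ it equals the bounded function
\[
w(s,\xi)=\one_{\xi>f(s)}-\Omega(s,\xi).
\]
Integrating by parts in \eqref{eqn-spine} gives $1-f-\int_{-1}^1\Omega\dd\xi=0$. In other words,
\begin{equation}\label{eqn-cancellation}
\int_{-1}^1w(s,\xi)\dd\xi=0\qquad\text{for every }s\in\Torus.
\end{equation}

\subsection{Evolution of the spine}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorem 7.3]{KR}}]\label{thm-spine}
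Let $\alpha\in(0,1)$, and let $S$ be a spine of an almost-sharp front for \eqref{eqn-sqg}. Then, with $N_S$ the inward unit normal of $S$,
\[
\del_tS\cdot N_S=-\int_\Torus K(S-S_*)(\del_sS_*-\del_sS)\cdot N_S\dd s_*+O(\delta^{2-\alpha})
\]
in the weak sense. That is, $|\mathcal R(S,\Gamma)|\lesssim\delta^{2-\alpha}\|\Gamma\|_{C^2}$ for every test function $\Gamma$.
\end{thm}

\begin{proof}
Take $\gamma=S$ in Proposition \ref{prop-error}, and fix $t$. We pass to tubular coordinates using \eqref{eqn-area}. By \eqref{eqn-cancellation}, we may subtract $F(z(s))$, which does not depend on $\xi$, from the factor that multiplies $w$:
\[
\int_{\R^2}(\chi_S-\theta)F\dd x
=\delta L\int_\Torus\int_{-1}^1w\,\Big[(1-\delta\kappa\xi)F(z+\delta\xi N)-F(z)\Big]\dd\xi\dd s.
\]
The term in square brackets is at most $(\delta^{1-\alpha}+\delta|\kappa|)\|F\|_{C^{1-\alpha}}$ in absolute value. Since $|w|\lesssim1$ and $\|F\|_{C^{1-\alpha}}\lesssim\|\Gamma\|_{C^2}$, we conclude that
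\[
\Big|\int_{\R^2}(\chi_S-\theta)F\dd x\Big|\lesssim\delta^{2-\alpha}\|\Gamma\|_{C^2}.
\]
Integrating over $t\in[0,t_0]$ completes the proof.
\end{proof}

\begin{rem}
Keeping track of the constants, the proof shows that
\[
|\mathcal R(S,\Gamma)|\le C_\alpha t_0(1+\|\theta\|_{L^\infty})^2\|\Gamma\|_{C^2}
\sup_t\Big(\delta^{2-\alpha}L+\delta^2L\int_\Torus|\kappa|\dd s\Big).
\]
No bound on the derivatives of $\Omega$ or $f$ is involved, and the curve $z$ enters only through its length and total absolute curvature.
\end{rem}

\begin{rem}
The argument also applies to SQG. When $\alpha=0$, Lemma \ref{lem-form} and the identity \eqref{eqn-error} are unchanged. In the proof of Lemma \ref{lem-holder}, we use $\|g\|_{L^1}$ to control the region $|x-y|>1$. For $r=|x-x'|\le\frac12$ this gives
\[
|\mathcal Hg(x)|+\frac{|\mathcal Hg(x)-\mathcal Hg(x')|}{r|\log r|}
\lesssim\|\Gamma\|_{C^2}\big(\|g\|_{L^\infty}+\|g\|_{L^1}\big).
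\]
The $L^1$ norm of $g=\chi_S+\theta$ is controlled by $L$ and \eqref{eqn-bounded}. The proof of Theorem \ref{thm-spine} then yields the error $O(\delta^2|\log\delta|)$, the analogue for closed curves of the result of \cite{FLR} for periodic graphs.
\end{rem}

\end{document}
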